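\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{thm}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\socle}{soc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\length}{\lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}

\title[Growth of the canonical module]{Growth of the Betti sequence of
the canonical module by counting ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
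  Jorgensen and Leuschke proved that the Betti numbers of the
  canonical module grow exponentially over several families of
  non-Gorenstein Cohen--Macaulay rings.  We give a short, direct proof.
  It uses a rank count in one spectral sequence, and needs neither the
  classification of Tor algebras in codimension three nor any earlier
  theorem on the growth of Betti numbers.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a Cohen--Macaulay local ring with canonical module $\om$.
The minimal free resolution of $\om$ is finite exactly when $R$ is
Gorenstein.  Following Huneke, Jorgensen and Leuschke \cite{JL} asked
how fast it grows otherwise.

\begin{question*}
Over a non-Gorenstein ring, does the Betti sequence $\{b_i\}$ of $\om$
always have exponential growth?
\end{question*}

Here exponential growth means that $\alpha^i<b_i<\beta^i$ for some
$1<\alpha<\beta$ and all large $i$.  The question remains open; see
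\cite{Kimura}.  The main theorem of Jorgensen and Leuschke
\cite[Theorem 1.10]{JL} answers it for Golod rings, rings of
codimension at most three, rings one link from a complete intersection,
rings with radical cube zero, certain monomial algebras, and rings
obtained from these by changes of rings.  For the first four families
it also says that $\{b_i\}$ is eventually strictly increasing.  The
purpose of this note is to give a simpler proof.

In \cite{JL} the first four families are handled by quoting theorems of
Lescot \cite{Lescot85,Lescot90}, Avramov \cite{Av89} and Sun \cite{Sun}
about arbitrary modules.  The second and third are the expensive ones.
They rest on the structure of Tor algebras and the Golod homomorphisms
found in \cite{AKM}, on an analysis of the resulting rational
Poincar\'e series, and on virtual projective dimension.  Sharper results
came later.  Christensen, Striuli and Veliche \cite{CSV} treated Golod
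rings, starting from a formula for their Bass series, and rings with
radical cube zero.  Avramov \cite{Av12} treated codimension three by
computing the Bass series for each class of Tor algebras.  Kimura
\cite{Kimura} obtained exponential growth for graded domains, level
rings and monomial quotients, using zeros of Hilbert series.

None of these results is used below.  The change of rings spectral
sequence is usually read as an upper bound for Betti numbers.  We read
it as a lower bound, in the manner of Golod and Shafarevich \cite{GS}:
almost everything in it has to cancel, and if the higher rows cancel
little, then the bottom row must be large.  For the first three families
this leads to recursions such as $b_{i+1}\ge b_i+b_{i-1}$, which give
both conclusions at once.  In codimension three, one inequality about
products takes the place of the classification.  That case in turn
reduces radical cube zero to a few lines.

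Section~1 deals with the four families.  Section~2 deals with Artinian
monomial algebras and with changes of rings, and ends with the main
result, Theorem~\ref{thm:main}.  One closure condition in \cite{JL} has
to be read with a proviso, since without it the statement there is the
open Question itself; Remark~\ref{rmk:reading} explains this.

All rings are commutative and Noetherian.  Unless we say otherwise,
$(R,\m,k)$ is a Cohen--Macaulay (CM) local ring with canonical module
$\om=\om_R$.  We write $F$ for the minimal free resolution of $\om$,
$M_i$ for the $i$th syzygy, and $b_i=b_i(\om)=\rank F_i$, with $b_i=0$
for $i<0$.  Length is denoted $\length$, the minimal number of
generators $\mu$, and the Poincar\'e series of a module or complex $N$
is $P_N(t)=\sum_i\dim_k\Tor_i^R(k,N)\,t^i$.  We use freely the basic
facts on canonical modules in \cite[\S3.3]{BH}.  In particular, the
$b_i$ are unchanged by factoring out a regular sequence and by flat
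local maps with Gorenstein closed fibre, such as completion.  Over an
Artinian ring $b_{i+1}\le\length(R)\,b_i$, so only the lower exponential
bound ever needs proof.

\section{Exponential growth}

We consider the following conditions.  In each of them we may replace
$R$ by its completion, and so write $R=Q/I$ with $(Q,\n)$ a complete
regular local ring.

\begin{enumerate}
\item $R$ is Golod: if $K$ is the Koszul complex on a minimal generating
  set of $\m$ and $e=\mu(\m)$, then
  $P_k(t)=(1+t)^e\big/\big(1-\sum_{q\ge1}\dim_k H_q(K)\,t^{q+1}\big)$.
\item $R$ has codimension $\mu(\m)-\dim R$ at most three.
\item $R$ is one link from a complete intersection: for some such
  presentation $I=(f):(g)$, where $f$ and $g$ are $Q$-regular sequences
  of the same length and $(f)\subseteq(g)$.
\item $\m^3=0$.
\end{enumerate}

\begin{prop}\label{prop:four}
If $R$ satisfies one of (1)--(4) and is not Gorenstein, then $\{b_i\}$
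grows exponentially and is eventually strictly increasing.
\end{prop}

We prepare for the proof with two lemmas.  Let $Q\to R$ be any
surjection of local rings, and let $K$ be the minimal $Q$-free
resolution of $k$, tensored with $R$.  Put $A=H(K)=\Tor^Q(k,R)$ and
$V=F\otimes_Rk$.  Filtering $K\otimes_RF$ by the degree in $F$ gives the
change of rings spectral sequence
\begin{equation}\label{eq:ss}
E^2_{p,q}=A_q\otimes_kV_p\ \Longrightarrow\ \Tor^Q_{p+q}(k,\om).
\end{equation}
Let $\rho_i$ be the sum of the ranks of all the differentials
$d^2,d^3,\dots$ which start in a row $q\ge1$ and land in total degree
$i$.

Suppose that $Q$ is regular and $R=Q/I$ with $I$ of height $c\ge1$.  Then
$K$ is a Koszul complex, and \eqref{eq:ss} is a spectral sequence of
modules over the algebra $A$.  The minimal $Q$-free resolution $G$ of
$R$ has length $c$, and its dual resolves $\om$.  Let $h_j$ be the rank
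of the map $G_{j+1}\to G_j$.  Then $h_j>0$ for $0\le j<c$ and $h_j=0$
otherwise, with $h_0=1$ and $h_{c-1}=b_0$.

\begin{lemma}\label{lem:count}
In this situation, for every $i\ge0$,
\[
b_{i+1}\ \ge\ \sum_j h_jb_{i-j}-h_{c-1-i}-\rho_i .
\]
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the sum of the ranks of all the differentials
$d^2,d^3,\dots$ landing in total degree $i$.  We have
$\dim A_j=h_j+h_{j-1}$ and $\dim\Tor_i^Q(k,\om)=h_{c-i}+h_{c-1-i}$.
Comparing $E^2$ with $E^\infty$ in total degree $i$ gives
\[
\sigma_i+\sigma_{i-1}=\sum_j(h_j+h_{j-1})b_{i-j}-(h_{c-i}+h_{c-1-i}).
\]
Since $\sigma_{-1}=0$, induction yields
$\sigma_i=\sum_jh_jb_{i-j}-h_{c-1-i}$.  The differentials starting in
the bottom row contribute at most $\dim E^2_{i+1,0}=b_{i+1}$ to
$\sigma_i$, so $\sigma_i\le b_{i+1}+\rho_i$.
\end{proof}

The next bound is known; in \cite[Theorem 3.1]{Av12} it comes from the
classification of Tor algebras.  We prove it directly.  The idea of
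lifting Pfaffians through the complex \eqref{eq:sym} is Weyman's
\cite{Weyman}; see also \cite[\S2.2]{GNW}.

\begin{lemma}\label{lem:products}
If $c=3$ and $\mu(I)\ge4$, then $\dim_k(A_1\cdot A_1)\le\mu(I)-1$.
\end{lemma}

\begin{proof}
The differential $\partial$ of $G$ induces a complex
\begin{equation}\label{eq:sym}
0\to{\textstyle\bigwedge^2}G_3\to G_3\otimes G_2\to S^2G_2\to S^2G_1,
\end{equation}
with maps $a\wedge a'\mapsto a\otimes\partial a'-a'\otimes\partial a$,
then $a\otimes g\mapsto(\partial a)g$, and then $S^2\partial$.  At a
prime of height at most two, $G$ is split exact, and hence
\eqref{eq:sym} is exact.  By the acyclicity lemma \cite[I.1.8]{PS73}, a
complex of finite free modules of length three is acyclic if it is so at
all primes of depth at most two.  Thus \eqref{eq:sym} is exact.  As $G$
is minimal, the kernel of $S^2\partial$ lies in $\n S^2G_2$.

Let $\{\eps_i\}$ be a basis of $G_1$, put $f_i=\partial\eps_i$, and
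choose $g_{ij}\in G_2$ with $\partial g_{ij}=f_i\eps_j-f_j\eps_i$.  In
$A=G\otimes k$ the product $\eps_i\eps_j$ is the class of $g_{ij}$.  The
$\partial g_{ij}$ are the $2\times2$ minors of a matrix with two rows,
so they satisfy the Pl\"ucker relations.  Hence
\[
g_{12}g_{34}-g_{13}g_{24}+g_{14}g_{23}\in\ker S^2\partial
\subseteq\n S^2G_2,
\]
and likewise for any four indices.  So for each linear form $\varphi$ on
$A_2$, the alternating form $(a,a')\mapsto\varphi(aa')$ on $A_1$ has
vanishing $4\times4$ Pfaffians, that is, has rank at most two.

These forms make up a subspace $W\subseteq\bigwedge^2A_1^*$ of dimension
$\dim(A_1\cdot A_1)$.  Each nonzero element of $W$ is decomposable, and
so determines a $2$-dimensional subspace of $A_1^*$.  Any two of these
subspaces meet nontrivially, as otherwise the sum of the two forms would
have rank four.  Therefore they all contain one line, or all lie in one
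$3$-dimensional space.  In the first case $\dim W\le\mu(I)-1$, and in
the second $\dim W\le3\le\mu(I)-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
As $R$ is not Gorenstein, $n:=b_0\ge2$ and $b_i>0$ for all $i\ge0$.  In
particular, both conclusions follow if $b_{i+1}\ge b_i+b_{i-1}$ for
$i\gg0$.

\medskip
(1).  Take $I\subseteq\n^2$, and note that $c\ge2$.  Let $T$ be the
kernel of the augmentation $K\to k$, so that $H(T)=A_{\ge1}$.  There are
coefficientwise inequalities
\[
P_k\preccurlyeq(1+t)^e+tP_T\qquad\text{and}\qquad
P_T\preccurlyeq P_k\cdot\sum_{q\ge1}\dim A_q\,t^q .
\]
The first comes from $0\to T\to K\to k\to0$, and the second from the
spectral sequence $\Tor^R(k,H(T))\Rightarrow\Tor^R(k,T)$.  The Golod
condition forces equality in both.  So the latter spectral sequence
degenerates, and its edge map $H(T)\to H(k\Lotimes_RT)$ is injective.
Since $k\Lotimes_RT$ is a complex of vector spaces, we can project it
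onto the image of $H(T)$.  The composite $T\to k\Lotimes_RT\to A_{\ge1}$
is an isomorphism in the derived category of $R$.

It follows that all differentials in the spectral sequence of
$T\otimes_RF$ vanish, as they do for $A_{\ge1}\otimes_RF$.  This
spectral sequence maps onto the rows $q\ge1$ of the $E^2$ page of
\eqref{eq:ss}, so $\rho_i=0$ for all $i$.  Lemma~\ref{lem:count} now
gives $b_{i+1}\ge b_i+b_{i-1}$ for $i\ge c$.

\medskip
(2).  Adjoining variables to both $Q$ and $I$, we may assume that $c=3$.
Put $l=\mu(I)-1$, so that $(h_0,h_1,h_2)=(1,l,n)$.  We have $l\ge3$,
since $R$ is not a complete intersection.

A differential counted by $\rho_i$ either lands in position $(i-3,3)$,
where $E^2$ has dimension $nb_{i-3}$, or is the map
$d^2\colon A_1\otimes V_i\to A_2\otimes V_{i-2}$.  The image of the
latter lies in $(A_1\cdot A_1)\otimes V_{i-2}$, because
$d^2(a\otimes v)=\pm a\,d^2(1\otimes v)$.  By Lemma~\ref{lem:products},
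\[
\rho_i\le lb_{i-2}+nb_{i-3}.
\]
In terms of $\Delta_i=b_i-b_{i-1}$, Lemma~\ref{lem:count} therefore
reads
\begin{equation}\label{eq:three}
\Delta_{i+1}\ \ge\ l\Delta_{i-1}+n\Delta_{i-2}-h_{2-i}.
\end{equation}
Here $\Delta_{-1}=0$ and $\Delta_0=n$.  Also $\Delta_1\ge0$.  Indeed,
over an Artinian reduction $\length(\om)=\length(R)$, so $M_1$ has
length $(n-1)\length(R)$; it is not free, so it needs at least $n$
generators.  Now \eqref{eq:three} gives $\Delta_2\ge l(n-1)>0$ and
$\Delta_3\ge n^2-1>0$, and inductively $\Delta_{i+2}\ge3\Delta_i>0$ for
all $i\ge2$.  Both conclusions follow.

\medskip
(3).  We use two standard facts about regular sequences $f=\Phi g$ of
the same length in a regular local ring, where $\Phi$ is a square matrix
and $(f)\ne(g)$.  First, $(f):(g)=(f,\det\Phi)$ \cite[2.3.10]{BH}.
Second, the quotient by this ideal is CM of the same codimension as
$(f)$ \cite[1.3]{PS74}.

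Let $c$ be the length of $f$ and $g$.  After changing generators, $\Phi$
is the block sum of a $u\times u$ matrix $\Phi'$ with entries in $\n$
and an identity matrix; $u\ge1$ because $I\ne Q$.  With
$g'=(g_1,\dots,g_u)$ we have $I=(\Phi'g',\det\Phi',g_{u+1},\dots,g_c)$.
Let $Z$ be a $u\times u$ matrix and $y$ a column of $u$ indeterminates,
and put
\[
S=Q[\![Z,y]\!]/(Zy,\det Z).
\]
Factoring out generators of $\n$ and the entries of $Z-\diag(y)$, which
are $\dim Q+u^2$ elements in all, turns $Zy$ into $y_1^2,\dots,y_u^2$
and $S$ into
\[
R_0=P/(y_1\cdots y_u),\qquad\text{where }
P=k[y_1,\dots,y_u]/(y_1^2,\dots,y_u^2).
\]
Hence $Zy$ is a regular sequence, $S$ is CM of dimension $\dim Q+u^2$,
and $R_0$ is the quotient of $S$ by a regular sequence.  So is $R$: it
has dimension $\dim Q-c$, and it is cut out by the $u^2+c$ elements
$Z-\Phi'$, $y-g'$, $g_{u+1},\dots,g_c$.  We may therefore assume that
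$R=R_0$.  Then $u\ge2$, and $\om=\Hom_P(R,P)$ is the maximal ideal of
$P$.

Use \eqref{eq:ss} for the graded map $P\to R$.  The minimal resolution
of $k$ over $P$ is the tensor product of those over the rings
$k[y_i]/(y_i^2)$.  So $\Tor^P_j(k,k)$ lies in internal degree $j$, and
its dimension $\beta_j=\binom{u+j-1}{j}$ increases with $j$.  The exact
sequence $0\to k(-u)\to P\to R\to0$ shows that, for $q\ge1$, the space
$A_q$ has dimension $\beta_{q-1}$ and lies in internal degree $q+u-1$.
Its classes are thus represented by cycles $z\in K_q$ with coefficients
of degree $u-1$, and these are killed by $\m$.  Then $z\otimes v$ is a
cycle of $K\otimes F$ for every $v\in F$, so no nonzero differential
starts in a row $q\ge1$.

Nor does anything in these rows survive.  Indeed, $V_p$ lies in internal
degrees $\ge p+1$, so for $q\ge1$ the space $E^2_{p,q}$ lies in degrees
$\ge p+q+2$, whereas $\Tor_i^P(k,\om)=\Tor_{i+1}^P(k,k)$ lies in degree
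$i+1$.  The bottom row therefore accounts exactly for the abutment and
for all the other rows:
\[
b_i=\beta_{i+1}+\sum_{j\ge0}\beta_jb_{i-2-j}\qquad(i\ge0).
\]
Subtracting consecutive equations gives $b_{i+1}-b_i\ge b_{i-1}$.

\medskip
(4).  Put $e=\dim_k\m/\m^2$ and $s=\dim_k\m^2$.  By (2) we may assume
that $e\ge4$.

Suppose first that $s\le e$.  The exact sequence
$M_{i+1}/\m M_{i+1}\to\m F_i/\m^2F_i\to\m M_i/\m^2M_i\to0$ gives
\[
b_{i+1}\ge eb_i-\length(\m M_i/\m^2M_i).
\]
For $i=0$ the last term is $1+e+s-n-\length(\m^2\om)$.  This is at most
$e$, because $n=\dim\socle R\ge s$, and $\m^2\om\ne0$ if $n=s$.  So
$b_1\ge4(n-1)\ge2b_0$.  For $i\ge1$ we have
$\m M_i\subseteq\m^2F_{i-1}$, so $b_{i+1}\ge e(b_i-b_{i-1})$.  Thus
$b_i\ge2b_{i-1}$ implies $b_{i+1}\ge eb_i/2\ge2b_i$, and the Betti
numbers at least double at each step.

Now let $s>e$.  A finite module $N$ with $\m^2N=0$ has the form
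$k^a\oplus N'$ with $\socle N'\subseteq\m N'$, so
$\dim\socle N\le a+e\mu(N')\le e\mu(N)$.  For $i\ge1$ we have
$\m^2M_i=0$, hence $\m^2F_i\subseteq\socle M_{i+1}$.  Taking $N=M_{i+1}$
gives $b_{i+1}\ge(s/e)b_i$.
\end{proof}

\begin{remark}
Several of these steps have antecedents.  Passing from $\dim A_j$ to
$h_j$ in Lemma~\ref{lem:count} amounts to cancelling a factor $1+t$, as
is done for Golod rings in \cite[\S2]{CSV}.  Inequality \eqref{eq:three}
is a common weakening of the recursions that Avramov obtains class by
class \cite[Theorem 2.1]{Av12}.  The ring $R_0$ is a Gorenstein ring
modulo its socle; such rings are studied in \cite{LA} and \cite{CSV}.
Length estimates like those in (4) go back to Lescot \cite{Lescot85},
and a case of the bound for $b_1$ appears in \cite{JL}.
\end{remark}

\section{Monomial algebras; change of rings}

In \cite[Corollary 1.6]{JL} the monomial ideal is required to contain
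two quadrics with a common variable.  We do not need this hypothesis.
The resulting statement is also a case of \cite[Theorem 1.5]{Kimura}.
The last paragraph of our proof is the idea behind
\cite[Lemma 1.4]{JL}, applied to two explicit relations.

\begin{prop}\label{prop:monomial}
Let $R$ be an Artinian quotient of a regular local ring containing a
field by monomials in a regular system of parameters.  If $R$ is not
Gorenstein, then $\{b_i\}$ grows exponentially.
\end{prop}

\begin{proof}
Write $R=k[x_1,\dots,x_d]/I$, where the monomial ideal $I$ contains no
variable.  We use induction on $\length(R)$, allowing $k$ to vary.  The
socle of $R$ has a basis of $b_0\ge2$ monomials, and each monomial
outside $I$ divides one of them.

Suppose that a variable $x$ divides two socle monomials.  Dividing them
by $x$ shows that $R'=k(t)[x_1,\dots,x_d]/(I:x)$ is not Gorenstein, and
$\length(R')=\length(xR)<\length(R)$.  Polarize once: in each minimal
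generator of $I$ divisible by $x$, replace one factor $x$ by $t$.  Call
the new ideal $J$, and put $S=k[t,x_1,\dots,x_d]/J$.  Then $t-x$ is a
nonzerodivisor on $S$.  Otherwise there would be a monomial $w\notin J$
with $tw,xw\in J$; but $xw\in J$ forces $t\mid w$, and then $tw\in J$
forces $w\in J$.  Now $S/(t-x)=R$, and the localization of $S$ at
$(x_1,\dots,x_d)$ is $R'$.  Canonical modules localize, and Betti numbers
do not increase under localization.  So $b_i(\om_R)\ge b_i(\om_{R'})$,
and induction applies.

We may thus assume that the socle monomials are pairwise coprime.  By
Proposition~\ref{prop:four} we may also assume that $d\ge4$.  Let
$\alpha$ be a socle monomial involving the fewest variables.  Choose a
variable $x$ dividing $\alpha$, and two variables $y,z$ not dividing it.
Then $xy=xz=0$ in $R$.  The functional ``coefficient of $\alpha$'' is a
minimal generator of $\om=\Hom_k(R,k)$, and it is killed by $y$ and $z$.

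Suppose that $N$ members of a minimal generating set of $M_i$ are killed
by $y$ and $z$.  Lift them to basis elements $\eps_j$ of $F_i$.  The
$2N$ elements $y\eps_j,z\eps_j$ lie in $M_{i+1}$ and are killed by $x$.
They are independent modulo $\m^2F_i\supseteq\m M_{i+1}$, so they belong
to a minimal generating set.  Repeating the argument with $x$, we get
$2N$ members of a minimal generating set of $M_{i+2}$ that are killed by
$y$ and $z$.  Hence $b_i\ge2^{i/2}$ for all $i\ge0$.
\end{proof}

The following comparison is due to Avramov, Foxby and Lescot
\cite{AFL}.  For CM rings it has a short proof.

\begin{lemma}\label{lem:flat}
Let $Q\to R$ be a local homomorphism of finite flat dimension between CM
rings with canonical modules.  Then $b_i(\om_R)\ge b_i(\om_Q)$ for all
$i$.
\end{lemma}

\begin{proof}
Injective $R$-modules have finite injective dimension over $Q$, and
hence so does $\om_R$.  Therefore the $R$-complex
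$D=\RHom_Q(\om_Q,\om_R)$ has bounded, finitely generated homology, and
evaluation gives an isomorphism
\[
\om_Q\Lotimes_QD\simeq\RHom_Q(\RHom_Q(\om_Q,\om_Q),\om_R)\simeq\om_R .
\]
Thus $P_{\om_R}(t)=P_D(t)\sum_ib_i(\om_Q)t^i$.  The series $P_D$ has
nonnegative integer coefficients, and it has order zero because the other
two series do.
\end{proof}

We can now assemble the classes of \cite[Definition 1.9]{JL}.

\begin{defn}\label{def:classes}
Among CM local rings with a canonical module, let $\mathfrak C$ be the
class generated by the rings satisfying one of (1)--(4) under the
following operations, each allowed in both directions:
\begin{enumerate}
\item[(a)] passing from $R$ to $R/xR$, for a nonzerodivisor $x\in\m$;
\item[(b)] passing along a flat local map with Gorenstein closed fibre.
\end{enumerate}
Let $\widetilde{\mathfrak C}$ be generated by $\mathfrak C$ and the
Artinian monomial quotients of Proposition~\ref{prop:monomial} under
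(a), (b) and
\begin{enumerate}
\item[(c)] passing from $Q$ to $R$ along a local homomorphism $Q\to R$
  of finite flat dimension, except when $Q$ is Gorenstein and $R$ is
  not.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $R$ be a non-Gorenstein ring in $\widetilde{\mathfrak C}$.  Then the
Betti sequence of $\om_R$ grows exponentially.  If $R$ belongs to
$\mathfrak C$, the sequence is also eventually strictly increasing.
\end{thm}

\begin{proof}
Propositions~\ref{prop:four} and~\ref{prop:monomial} cover the
generating rings.  Operations (a) and (b) do not change the sequence
$\{b_i\}$.  If (c) leads to a non-Gorenstein ring, then it starts from
one, and it preserves exponential growth by Lemma~\ref{lem:flat}.
\end{proof}

\begin{remark}\label{rmk:reading}
The exception in (c) is not written in \cite{JL}, but the argument there
needs it: what \cite[Remark 1.3]{JL} shows is that exponential growth
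passes from $\om_Q$ to $\om_R$, and this says nothing when $Q$ is
Gorenstein.  Every local ring receives a local homomorphism of finite
flat dimension from $\mathbb Q$ or from some $\mathbb Z_{(p)}$, and these
rings lie in $\mathfrak C$.  Without the exception, then,
$\widetilde{\mathfrak C}$ would contain every CM local ring with a
canonical module, and the assertion about it would be the Question of the
Introduction in full.  That is proved neither in \cite{JL} nor here.
Theorem~\ref{thm:main} covers every ring to which the argument of
\cite{JL} applies.
\end{remark}

\end{document}
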